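\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\allowdisplaybreaks

\begin{document}
\title[Terraces and Spreading Shapes]{Spatial Propagation in Multistable Epidemic Models and Cooperative Systems with Nonlocal Dispersal: Terraces and Spreading Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an epidemic model, and general cooperative systems, with any number of stable steady states. The dispersal may be local, nonlocal or fractional. It may be asymmetric and have arbitrary tails, but is subject to a condition that excludes pinning. For front-like initial data, we prove that there is a unique propagating terrace and that every solution converges to it uniformly, even when some of its waves have the same speed. For localized initial data in any dimension, and totally ordered stable states, we show that these states fill nested convex sets given by a recursive formula. For generic nonlinearities, this or extinction is the outcome for an open and dense set of initial data. The proofs rest on a steepness estimate that replaces the zero number of scalar parabolic equations.
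\end{abstract}

\maketitle

\section{Introduction}

The model of Capasso and Maddalena \cite{CM} describes infections, such as cholera, that are transmitted through a contaminated environment. With general dispersal it reads
\begin{equation}\label{epi}
\left\{\begin{aligned}
&u_t=\mathcal D_1u-\alpha u+h(v),&&t>0,\ x\in\R^N,\\
&v_t=\mathcal D_2v-\beta v+g(u),&&t>0,\ x\in\R^N.
\end{aligned}\right.
\end{equation}
Here $u$ is the concentration of the agent and $v$ the density of infected humans. They are removed at rates $\alpha$ and $\beta$, and the increasing functions $h$ and $g$ describe shedding and infection. Typically $\mathcal D_i$ is a Laplacian or an operator $d_i(J_i*w-w)$ with a probability kernel $J_i$.

Xu, Li and Ruan \cite{XLR} asked how the initial data and the kernels determine the propagation in \eqref{epi}. They answered this on the line for monostable nonlinearities of KPP type, where the speeds come from the linearization at zero. If infection requires a minimal dose, however, then $g$ is sigmoidal \cite{CW}. The disease-free state is then stable, and there may be several stable endemic levels. No linearization gives the speed, and different levels may travel at different speeds. We answer the same question in this regime, for the general cooperative system
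\begin{equation}\label{sys}
\partial_tu_i=\mathcal D_iu_i+f_i(U),\qquad U=(u_1,\dots,u_m),\quad t>0,\ x\in\R^N .
\end{equation}

\subsection{Review of earlier work}
With only two stable states the expected outcome is a single traveling wave. We refer to Bates et al. \cite{BFRW} and Chen \cite{Chen} for nonlocal equations, to Volpert et al. \cite{VVV} for cooperative parabolic systems, and to Fang and Zhao \cite{FZ} and Zhang and Zhao \cite{ZZ} for monotone semiflows. Bistable waves of \eqref{epi} were studied by Xu and Zhao \cite{XZ} and Hao and Zhang \cite{HZ}. For threshold phenomena in scalar nonlocal bistable equations, see Alfaro et al. \cite{ADK} and Hu \cite{Hu}.

With more stable states, Fife and McLeod \cite{FM} found that the wave may be replaced by a stack of waves, now called a propagating terrace. For scalar parabolic equations the theory was developed by Ducrot et al. \cite{DGM}, Pol\'a\v cik \cite{Pol}, Matano and Pol\'a\v cik \cite{MP}, and Du and Matano \cite{DM}. It relies on counting the intersections of two solutions, which is not available for systems or for general kernels. Risler \cite{Ris} treats gradient systems by energy methods. For cooperative parabolic systems, Roquejoffre et al. \cite{RTV} obtained convergence to stacks of waves whose existence is assumed.

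Closest to this paper is the work of Giletti and Rossi \cite{GR1,GR2} on scalar periodic equations in $\R^N$. They construct terraces without intersection numbers, and study their uniqueness and the spreading speeds. They also point out two obstacles to finding the spreading shapes: the plateaus of the terrace may depend on the direction, and the Wulff shapes may have corners. We work in homogeneous media, where anisotropic dispersal raises the same two difficulties.

\subsection{Outline of the main results}
First, we consider front-like data on the line. Between any two ordered stable states there is exactly one terrace, and every front-like solution converges to it uniformly (Theorem \ref{T1}). We assume neither the existence of any wave nor any separation of the speeds, and the intermediate stable states need not be ordered. To our knowledge this is new even for cooperative systems with classical diffusion, and for a single nonlocal equation.

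Next, we consider localized data in $\R^N$ when the stable states form a chain $\zero=s_0\ll\dots\ll s_M=\one$, as they do in \eqref{epi}. Let $\gamma_j(e)$ be the slowest speed in the terrace from $s_j$ to $\zero$ in the direction $e$. If the outbreak settles at the level $s_k$, then the level $s_j$ is reached asymptotically on $t\W_j$, where
\[
\W_j=\Big\{x:\ x\cdot e\le\max\Big(\gamma_j(e),\ \sup_{y\in\W_{j+1}}y\cdot e\Big)\text{ for all }|e|=1\Big\},\qquad \W_{k+1}=\varnothing
\]
(Theorem \ref{T2}). No smoothness of these sets is needed. On the line, under a moment condition, the solution converges to a pair of terraces (Corollary \ref{C1}).

Finally, for all but countably many members of an increasing family of nonlinearities, an open and dense set of localized data leads either to extinction or to this picture (Theorem \ref{T3}).

The main new tool is Proposition \ref{steep}: a monotone solution is uniformly steep wherever its linearization fails to contract. This makes the sub- and supersolutions of Fife and McLeod \cite{FM} available along a solution that is not yet known to resemble a wave. We combine it with the sliding method, in the spirit of \cite{BH,Chen}, and with a first exit argument that handles equal speeds. The use of large balls in Section 4 goes back to Weinberger \cite{Wei} and Barles and Souganidis \cite{BS}.

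Section 2 contains the assumptions and basic lemmas. Sections 3 and 4 treat front-like and localized data, and Section 5 returns to the epidemic model.

\section{Assumptions and basic properties}

In this section we fix the setting and prove three lemmas. Let $Q=[0,1]^m$ and $F=(f_1,\dots,f_m)$. Inequalities, minima, suprema and limits of vectors are taken componentwise, and $\ll$ means strict inequality in every component. A number added to or compared with a vector acts on each component. We write $|\cdot|$ for the maximum norm on $\R^m$ and $\|\cdot\|$ for the supremum norm. A zero $p$ of $F$ is \emph{stable} if all eigenvalues of $F'(p)$ have negative real part, and \emph{unstable} if one has positive real part. We always assume the following.
\begin{itemize}
\item[(H1)] $F\in C^2(Q)$ and $\partial_jf_i\ge0$ for $i\ne j$. There is a strongly connected directed graph on $\{1,\dots,m\}$ such that, for each edge $j\to i$, we have $\partial_jf_i(U)>0$ whenever $0<u_j<1$.
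\item[(H2)] $\zero$ and $\one$ are stable zeros, and every zero of $F$ in $Q$ is stable or unstable.
\item[(K1)] $\mathcal D_i$ generates a weakly continuous convolution semigroup $(\mu_i^t)$ of probability measures. There are $d_i\ge0$ and Borel functions $\rho_i\ge0$ such that $\mu_i^t-\rho_i(t,x)dx$ is a nonnegative measure of mass at most $e^{-d_it}$ for $t>0$. For some $i_0$, $\rho_{i_0}(t,\cdot)>0$ a.e. for every $t>0$.
\item[(K2)] There is $\mathbf r\gg0$ with $(F'(U)-\operatorname{diag}(d_i))\mathbf r\ll0$ for all $U\in Q$.
\end{itemize}
For a Laplacian or a fractional Laplacian, with or without drift, $d_i$ may be taken arbitrarily large. For $d_i(J_i*w-w)$ it is the dispersal rate, and for $\mathcal D_i=0$ it is $0$. Thus (K2) is automatic for parabolic systems. For a scalar nonlocal equation it is the usual condition $f'<d$ against pinning \cite{BFRW}.

By (H2), a limit of stable zeros is stable, hence isolated. So there are finitely many stable zeros. After changing the unit of time, we may assume that
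\begin{equation}\label{unit}
e^{F'(p)}\one\le\tfrac14\quad\text{for every stable zero }p .
\end{equation}

Fix $\kappa>0$ such that $G=F+\kappa\,\mathrm{id}$ has $G'\ge0$, and put $S(t)=e^{-\kappa t}\operatorname{diag}(\mu_i^t*{})$. A \emph{solution} is a Borel function with values in $Q$ that satisfies
\begin{equation}\label{mild}
U(t)=S(t)U_0+\int_0^tS(t-s)G(U(s))\,ds .
\end{equation}
Picard iteration gives existence, uniqueness and the comparison principle, and shows that continuous data give continuous solutions. We write $U(t)=\Phi_tU_0$, $\Phi=\Phi_1$ and $U_n=U(n,\cdot)$. An \emph{entire} solution is one defined for all $t\in\R$.

The same iteration gives three further facts. The first is
\begin{equation}\label{loc}
(U(t)-V(t))^+\le E(t)*(U_0-V_0)^+ .
\end{equation}
Here $E(t)$ is the fundamental solution of \eqref{mild} with $G$ replaced by a constant matrix that bounds $G'$. It is a matrix of finite measures, tight for $t$ in bounded intervals. We refer to \eqref{loc} as \emph{locality}.

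Second, let $P_U(t,s)$ be the evolution operator of the linearization along $U$. It is positive. If $U^j\to U$ and $\psi^j\to\psi$ pointwise and boundedly, then $P_{U^j}(t,s)\psi^j\to P_U(t,s)\psi$ pointwise.

Third, for $\theta\ge0$ and $\psi$ with values in $Q$,
\begin{equation}\label{tay}
\psi\le U(t)+\theta\ \Longrightarrow\ \Phi\psi\le U(t+1)+\theta P_U(t+1,t)\one+C\theta^2,
\end{equation}
and the corresponding lower bound holds. By \eqref{unit}, we can therefore fix $\delta>0$ such that $\|\Phi\psi-p\|\le\frac12\|\psi-p\|$ whenever $p$ is stable and $\|\psi-p\|\le\delta$.

\begin{lemma}\label{reg}
Let $\Delta_y\psi=\psi(\cdot+y)-\psi$. There are $C,\omega>0$ such that every solution satisfies
\begin{align*}
\|\Delta_yU(t)\|&\le C\big(|y|+e^{-\omega t}\|\Delta_yU_0\|\big),\\
\|\Delta_y^2U(t)\|&\le C\big(|y|^2+e^{-\omega t}(\|\Delta_y^2U_0\|+\|\Delta_yU_0\|^2)\big).
\end{align*}
If $U^j$ are solutions, $t_j\to\infty$ and $x_j\in\R^N$, then a subsequence of $U^j(t_j+\cdot,x_j+\cdot)$ converges locally uniformly to an entire solution.
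\end{lemma}

\begin{proof}
By (K2), there is $\omega\in(0,\kappa/2)$ with $(G'\mathbf r)_i\le(\kappa+d_i-2\omega)r_i$ on $Q$. Fix $l\in\{1,2\}$ and $y\neq0$, and let $B(t)$ be the bracket in the $l$-th estimate. Let $X$ be the least number with $\|\Delta_y^lu_i(t)\|\le Xr_iB(t)$ for all $i$ and all $t\le T$. Then
\[
\|\Delta_y^lG_i(U(t))\|\le(\kappa+d_i-2\omega)Xr_iB(t)+CB(t).
\]
For $l=2$ this follows from Taylor's formula and the estimate for $l=1$.

Split $e^{-\kappa t}\rho_i$ into a function in $C_c^\infty((0,\infty)\times\R^N)$ and a remainder of norm at most $\varepsilon$ in $L^1(e^{\omega t}dt\,dx)$. Apply $\Delta_y^l$ to \eqref{mild}. In the smooth part let it act on the kernel, which gives at most $C_\varepsilon|y|^l$. Since $B(t-s)\le e^{\omega s}B(t)$, we get
\[
X\le C_\varepsilon+X\max_i\,(\kappa+d_i-2\omega)\Big(\frac1{\kappa+d_i-\omega}+\varepsilon\Big).
\]
The maximum is less than $1$ for small $\varepsilon$, so $X$ is bounded independently of $T$, $y$ and $U$.

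Finally, $\|u_i(t+s)-u_i(t)\|\le Cs+\int\|\Delta_yU(t)\|\,\mu_i^s(dy)$. So the translates are asymptotically equicontinuous, and we may pass to the limit in \eqref{mild}.
\end{proof}

In particular, entire solutions form a compact set and are uniformly bounded in $C^{1,1}$ with respect to $x$. A solution with $C^{1,1}$ initial datum has such a bound for all $t\ge0$. In both cases the spatial derivatives solve the linearized equation and converge along with the translates.

\begin{lemma}\label{strong}
If $U\le V$ are continuous solutions and $U(s)\not\equiv V(s)$, then $U\ll V$ for $t>s$. If a continuous solution $U$ takes values in $(0,1)^m$ for $t>s$, then $P_U(t,s)\psi\gg0$ for $t>s$ and every bounded continuous $\psi\ge0$, $\psi\not\equiv0$.
\end{lemma}

\begin{proof}
Let $Z=V-U$ or $Z=P_U(\cdot,s)\psi$. Then $Z(t)=S(t-t')Z(t')+\int_{t'}^tS(t-\tau)(AZ)(\tau)d\tau$ with a matrix $A\ge0$. For each edge $j\to i$, (H1) gives $A_{ij}z_j>0$ wherever $z_j>0$. Following the edges, we find $z_{i_0}(t)\not\equiv0$ for all $t>s$. By (K1), $z_{i_0}>0$ everywhere for $t>s$. Following the edges again gives $Z\gg0$.
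\end{proof}

Thus two ordered entire solutions that agree in one component at one point coincide. Entire solutions other than $\zero$ and $\one$ take values in $(0,1)^m$, and distinct ordered zeros are strictly ordered. If $N=1$, an entire solution that is nonincreasing in $x$ is either independent of $x$ or has $\partial_xV\ll0$ everywhere.

\begin{lemma}\label{ode}
Let $\xi:\R\to Q$ solve $\dot\xi=F(\xi)$ and not be a stable zero. Let $\Pi(t,s)$ be the fundamental matrix of the linearization along $\xi$. Then all components of $\Pi(0,-n)\one$ tend to $+\infty$ as $n\to\infty$, and $|\Pi(-l,-l-1)\one|>1$ for infinitely many integers $l>0$.
\end{lemma}

\begin{proof}
The closure of $\xi((-\infty,0])$ contains no stable zero, so it is a compact subset of $(0,1)^m$. Hence the entries of $\Pi(-l,-l-1)$, $l\ge0$, lie between two positive constants. So the components of $w^n(-l)=\Pi(-l,-n)\one$ are uniformly comparable. The ratios $\dot\xi_i/w_i^n$ evolve at integer times by stochastic matrices with entries bounded below. Their oscillation at time $-l$ is therefore at most $C\varrho^{\,n-l}$, with $\varrho<1$.

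If $\xi$ is constant, it is an unstable zero and the Perron--Frobenius theorem applies. Otherwise $\dot\xi$ never vanishes. If some $\dot\xi(-l)$ is neither $\gg0$ nor $\ll0$, then each ratio is bounded by the oscillation. This gives $0<|\dot\xi(-l)|\le C\varrho^{\,n-l}|w^n(-l)|$, so $w^n(0)\to\infty$. In the remaining case $\xi$ is monotone, so $\dot\xi(-n)\to0$, and we use $0<|\dot\xi(0)|\le|\dot\xi(-n)|\,|w^n(0)|$.

If the last assertion failed, $\Pi(0,-n)\one$ would be eventually nonincreasing.
\end{proof}

\section{Front-like initial data and propagating terraces}

In this section $N=1$. Let $p\gg q$ be stable zeros. A \emph{wave} from $p$ to $q$ is an entire solution $\phi(x-ct)$ with $\phi$ nonincreasing, $\phi(-\infty)=p$ and $\phi(+\infty)=q$. A \emph{terrace} from $p$ to $q$ consists of stable zeros $p=p_0\gg p_1\gg\dots\gg p_K=q$ and waves $\phi_k(x-c_kt)$ from $p_{k-1}$ to $p_k$ with $c_1\le\dots\le c_K$.

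\begin{theorem}\label{T1}
For any stable zeros $p\gg q$ there is a terrace from $p$ to $q$, and it is unique up to translations of its profiles. Let $q\le U_0\le p$ be a Borel function such that $\liminf_{x\to-\infty}U_0$ and $\limsup_{x\to+\infty}U_0$ are attracted by $\dot\xi=F(\xi)$ to $p$ and $q$, respectively. Then there are functions $\xi_k(t)$ with $\xi_k(t)/t\to c_k$ and $\xi_{k+1}(t)-\xi_k(t)\to+\infty$ such that
\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_{x\in\R}\Big|U(t,x)-q-\sum_{k=1}^K\big(\phi_k(x-\xi_k(t))-p_k\big)\Big|=0 .
\end{equation}
\end{theorem}

In particular, a single wave from $p$ to $q$ exists if and only if $K=1$. This is the case whenever no stable zero lies strictly between $q$ and $p$. The proof of the theorem occupies the next four subsections.

\subsection{Steepness of monotone solutions}
For a solution $U$ and an integer $n$, put
\[
a_U(n,x)=|P_U(n,n-1)\one(x)| .
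\]
We call $x$ \emph{active} at time $n$ if $a_U(n,x)>1/2$. The function $a_U$ passes to locally uniform limits, and $a_U\le1/4$ if $U$ is a stable zero. Let $\Omega(U)$ be the set of limits of $U(n_j+\cdot,x_j+\cdot)$ with integers $n_j\to\infty$.

\begin{proposition}\label{steep}
Let $H$ be a solution whose initial datum is nonincreasing, of class $C^{1,1}$, and has distinct stable limits at $\mp\infty$. Then there is $b>0$ such that $-\partial_xH(n,x)\ge b$ at every active point, for all $n\ge1$. Every element of $\Omega(H)$ that is independent of $x$ is a stable zero.
\end{proposition}

\begin{proof}
Let $Z=-\partial_xH$, and let $A_n$ be the active set at time $n$. By locality, $A_n$ is bounded. By Lemma \ref{strong}, $b_n=\inf_{x\in A_n}\min_iz_i(n,x)$ is positive.

Suppose that $\inf_nb_n=0$. Choose $n_j\to\infty$ with $b_{n_j}=\min_{1\le n\le n_j}b_n\to0$, and $x_j\in A_{n_j}$ with $\min_iz_i(n_j,x_j)\le2b_{n_j}$. Let $V$ be a limit of $H(n_j+\cdot,x_j+\cdot)$. Then $a_V(0,0)\ge1/2$, and a component of $\partial_xV(0,0)$ vanishes. So $V=\xi(t)$ is independent of $x$ and is not a stable zero.

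By Lemma \ref{ode}, there is $l\ge1$ with $a_V(-l,\cdot)>1$ and $\Pi(0,-l)\one\ge3$. The indicator of $A_{n_j-l}-x_j$ then tends to $1$ pointwise. Hence
\[
Z(n_j,x_j)\ge b_{n_j}\,P_H(n_j,n_j-l)\big[1_{A_{n_j-l}}\one\big](x_j)\ge(3-o(1))\,b_{n_j},
\]
which is a contradiction.

The bound passes to the active points of every element of $\Omega(H)$. So an element independent of $x$ has no active point, and it is a stable zero by Lemma \ref{ode}.
\end{proof}

\begin{lemma}\label{fm}
For $H$ as above there are $\theta_*,C_*>0$ with the following property. Let $0\le\theta_{n_0}\le\theta_*$ and $0\le\eta_n\le\theta_*/4$, and put
\[
\theta_{n+1}=\tfrac34\theta_n+\eta_n,\qquad y_{n+1}=y_n+C_*\theta_n\qquad(n\ge n_0\ge0).
\]
If $\Psi_n:\R\to Q$ satisfy $\Psi_{n+1}\le\Phi\Psi_n+\eta_n$, and if
\[
\Psi_n\le H_n(\cdot-y_n)+\theta_n
\]
holds for $n=n_0$, then it holds for all $n\ge n_0$. Likewise, if $\Psi_{n+1}\ge\Phi\Psi_n-\eta_n$, then the inequality $\Psi_n\ge H_n(\cdot+y_n)-\theta_n$ propagates. Moreover,
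\[
y_n-y_{n_0}\le4C_*\Big(\theta_{n_0}+\sum_{n_0\le l<n}\eta_l\Big).
\]
\end{lemma}

\begin{proof}
Proposition \ref{steep} gives $P_H(n+1,n)\one\le\frac12-C_*\partial_xH_{n+1}$ for some $C_*$. By \eqref{tay} and the $C^{1,1}$ bound, $\psi\le H_n+\theta$ implies
\[
\Phi\psi\le H_{n+1}+\tfrac\theta2-C_*\theta\,\partial_xH_{n+1}+C\theta^2\le H_{n+1}(\cdot-C_*\theta)+\tfrac34\theta
\]
for $\theta\le\theta_*$, if $\theta_*$ is small. Now iterate. The lower bound is symmetric.
\end{proof}

\subsection{Sliding and extremal waves}
We call a set of entire solutions, or of pairs of them, \emph{invariant} if it is preserved by the substitutions $(t,x)\mapsto(t-n,x+y)$ with $n=0,1,2,\dots$ and $y\in\R$. A compact invariant set $\K$ of entire solutions is \emph{admissible} if its elements are nonincreasing in $x$ and those independent of $x$ are stable zeros. For $V\in\K$, the limits $V(\cdot,\pm\infty)$ belong to $\K$ and so are stable zeros. By Proposition \ref{steep}, $\Omega(H)$ is admissible.

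\begin{lemma}\label{slide}
Let $\mathcal P$ be a compact invariant set of pairs $(U,V)$ whose second entries form an admissible set. Suppose that there is a least number $L^*$ such that $U\le V(\cdot,\cdot-L^*)$ for all pairs. Then $U\equiv V(\cdot,\cdot-L^*)$ for some pair in which $V$ is not constant.
\end{lemma}

\begin{proof}
We may assume that $L^*=0$. Suppose that there is no such pair. By Lemma \ref{strong} and compactness, there is $\eta>0$ such that $V(0,x)\ge U(0,x)+\eta$ for all pairs and all $x$ with $a_V(0,x)\ge1/2$. For small $\varepsilon>0$ put
\[
\theta=\sup_{\mathcal P}\big\|(U(0,\cdot)-V(0,\cdot+\varepsilon))^+\big\|\le C\varepsilon .
\]
If $a_V(0,x+\varepsilon)\ge1/2$, then $U(0,x)-V(0,x+\varepsilon)\le C\varepsilon-\eta\le0$. Otherwise, invariance and \eqref{tay} bound this difference by $\theta/2+C\theta^2$. So $\theta=0$. By invariance and comparison, $U\le V(\cdot,\cdot+\varepsilon)$ for all pairs, which contradicts the choice of $L^*$.
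\end{proof}

A \emph{discrete wave} is an entire solution that is nonincreasing in $x$, has distinct stable limits at $\mp\infty$, and satisfies $V(t+1,x)=V(t,x-c)$ for some $c$.

\begin{lemma}\label{rigid}
Let $V$ be a discrete wave.
\begin{itemize}
\item[(i)] Every entire solution lying between two spatial translates of $V$ is a spatial translate of $V$.
\item[(ii)] $V$ is a wave, and every wave with the same limits is a translate of $V$.
\end{itemize}
In particular, there are only finitely many waves up to translation.
\end{lemma}

\begin{proof}
(i) Let $U$ be such a solution. Apply Lemma \ref{slide} to the smallest closed invariant set containing $(U,V)$. We obtain $L^*$, integers $n_j\le0$ and points $x_j$, with $x_j-cn_j$ bounded, such that $U-V(\cdot,\cdot-L^*)$, translated by $(n_j,x_j)$, tends to $0$ locally uniformly. Since $U$ lies between two translates of $V$, it follows for each integer $l\ge0$ that
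\[
\|U(n_j-l)-V(n_j-l,\cdot-L^*)\|\to0 .
\]
Lemma \ref{fm}, applied with $H=V$ from time $n_j-l$ to time $-l$, gives $U(-l)=V(-l,\cdot-L^*)$.

(ii) Let $\tilde V$ be a discrete wave with the same limits and with speed $\tilde c$. Up to the error $\theta_*$, the profile $\tilde V(0)$ lies between two translates of $V(0)$. By Lemma \ref{fm}, there is $L$ with
\[
V(0,\cdot-cn+L)-o(1)\le\tilde V(0,\cdot-\tilde cn)\le V(0,\cdot-cn-L)+o(1)\quad\text{as }n\to\infty .
\]
So $\tilde c=c$, and $\tilde V$ is a translate of $V$ by (i). Taking $\tilde V=V(\cdot+s,\cdot)$ gives $V(t+s,x)=V(t,x-\zeta(s))$. The function $\zeta$ is continuous and additive, so $\zeta(s)=cs$.
\end{proof}

\begin{lemma}\label{extr}
Let $\K$ be admissible and contain a nonconstant element. Then $\K$ contains waves with speeds $c^-$ and $c^+$ such that
\[
V(t,x-c^-)\le V(t+1,x)\le V(t,x-c^+)\quad\text{for all }V\in\K .
\]
\end{lemma}

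\begin{proof}
By compactness, $-\partial_xV(0,x)$ has a positive lower bound over all $V\in\K$ and all $x$ with $a_V(0,x)\ge1/2$. So the proof of Lemma \ref{fm} applies to every $V\in\K$ at negative times, with uniform constants.

For each $V$ we have $V(1,0)\le V(0,-\infty)$, and hence $V(1,0)\ll V(0,-L)+\theta_*$ for large $L$. By compactness, one $L$ serves for all $V$. Thus $V(n+1)\le V(n,\cdot-L)+\theta_*$ for all $n\le0$. Applying Lemma \ref{fm} from time $n$ and letting $n\to-\infty$, we get
\[
V(t+1,x)\le V(t,x-L-4C_*\theta_*).
\]
For a nonconstant $V$, no such inequality holds with a very negative shift. So there is a least shift $c^+$ that works for all $V$. Lemma \ref{slide}, applied to the pairs $(V(\cdot+1,\cdot),V)$, gives a discrete wave with speed $c^+$. It is a wave by Lemma \ref{rigid}. For $c^-$ we argue in the same way with the pairs $(V,V(\cdot+1,\cdot))$.
\end{proof}

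\subsection{Existence of a terrace}
Fix $q$. For stable $p\gg q$, let $H^p$ be a solution whose initial datum is smooth and nonincreasing, equal to $p$ for $x\le-1$ and to $q$ for $x\ge0$. The set $\Omega(H^p)$ has nonconstant elements, as one sees by centering at a level not taken by the stable zeros. Let $c(p)$ be the number $c^-$ of Lemma \ref{extr} for this set.

\begin{lemma}\label{top}
There is a wave with speed $c(p)$ from $p$ to a stable zero $r\ge q$. If $r\ne q$, then $c(r)\ge c(p)$.
\end{lemma}

\begin{proof}
Write $H=H^p$ and $c=c(p)$. Take $\theta\in(0,\theta_*]$ so small that $p$ is the only stable zero in $[q,p]$ that is $\ge p-\theta$. Define $X(n)$ for $n\ge1$ by $\min_i(H(n,X(n))-p)_i=-\theta$.

\emph{Step 1.} We have $H_0\le H_n(\cdot+X(n))+\theta$. Lemma \ref{fm} gives
\[
H_l\le H_{n+l}(\cdot+X(n)-4C_*\theta)+(3/4)^l\theta\quad\text{for all }l\ge0 .
\]
Pass to the limit along a sequence producing the wave $\phi^-\in\Omega(H)$ with speed $c$. This gives $\phi^-\le\phi^-(\cdot+X(n)-4C_*\theta-cn)$. Hence $X(n)\le cn+4C_*\theta$.

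\emph{Step 2.} Let $V$ be a limit of $H(n_j+\cdot,X(n_j)+\cdot)$. It is not a stable zero, so it decreases strictly from $p$ to a stable zero $r\ne p$. Therefore $X(n_j+1)-X(n_j)$ converges to the point $Y$ with $\min_i(V(1,Y)-p)_i=-\theta$. Since $V(1,c)\ge V(0,0)$, we have $Y\ge c$. Together with Step 1 this shows that
\begin{equation}\label{avg}
X(n)/n\to c,\qquad\liminf_{n\to\infty}\,(X(n+1)-X(n))=c .
\end{equation}
Choose $n_j$ so that $Y=c$. Then the ordered entire solutions $V(t+1,x+c)\ge V(t,x)$ agree at the origin in some component, so they coincide. By Lemma \ref{rigid}, $V$ is a wave from $p$ to $r$ with speed $c$.

\emph{Step 3.} Let $r\neq q$ and put $\Psi^j=\min(H_{n_j},r)$. We claim that
\[
\Psi^j(\cdot-c)\le\Phi\Psi^j+\eta_j\quad\text{with }\eta_j\to0 .
\]
It suffices to test this along arbitrary points $x_j$ and to pass to a subsequence. If $x_j-X(n_j)$ is bounded above, then $\Psi^j(x_j+\cdot)\to r$, and both sides tend to $r$. If $x_j-X(n_j)\to+\infty$, then $\Psi^j(x_j+\cdot)\to\tilde V(0)$ for some $\tilde V\in\Omega(H)$, and $\tilde V(0,-c)\le\tilde V(1,0)$. This proves the claim.

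Now apply Lemma \ref{fm}, for the solution $H^r$ and its constants, to the sequence $\Psi^j(\cdot-cn)$, $n\ge0$. Since $\Psi^j=r$ near $-\infty$, we get for large $j$ and $n$
\[
H^r\big(n,(c-4C_*\eta_j)n-C_j\big)\ge r-4\eta_j-o(1),
\]
where $C_j$ does not depend on $n$. By \eqref{avg} for $H^r$, it follows that $c(r)\ge c-4C_*\eta_j$. Let $j\to\infty$.
\end{proof}

We apply Lemma \ref{top} to $p$, then to $r$, and so on. After finitely many steps we reach $q$ and obtain a terrace.

\subsection{Convergence and uniqueness}
Fix any terrace from $p$ to $q$. Let $\pi$ denote the first coordinate in $\R^m$. Normalize the profiles by $\pi\phi_k(0)=\ell_k:=\pi(p_{k-1}+p_k)/2$. For a continuous $\psi$ that decreases strictly from $p$ to $q$, define $X_k(\psi)$ by $\pi\psi(X_k(\psi))=\ell_k$. We call $\psi$ \emph{$\varepsilon$-close} if
\[
|\psi(X_k(\psi)+x)-\phi_k(x)|\le\varepsilon\quad\text{for all }k\text{ and all }|x|\le1/\varepsilon .
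\]

\begin{lemma}\label{iso}
There is $\varepsilon>0$ with the following property. Let $H^j$ be solutions that decrease strictly from $p$ to $q$. Let $n_j\to\infty$, and suppose that $H^j_n$ is $\varepsilon$-close for $0\le n<n_j$. Then every limit $V$ of $H^j(n_j+\cdot,x_j+\cdot)$ is one of the $p_k$ or a translate of one of the waves $\phi_k(x-c_kt)$.
\end{lemma}

\begin{proof}
The constants $p_k$ and the translates of the $\phi_k$ form a compact set $\mathcal N$ for locally uniform convergence. Choose a closed neighborhood $\mathcal O$ of $\mathcal N$ such that
\begin{itemize}
\item[(a)] every constant in $\mathcal O$ is within $\delta$ of some $p_k$;
\item[(b)] every wave profile that is not a translate of some $\phi_k$ lies outside $\mathcal O$ after a suitable translation.
\end{itemize}
Condition (b) can be met because there are finitely many waves.

For small $\varepsilon$, all translates of an $\varepsilon$-close $\psi$ belong to $\mathcal O$. Indeed, take a sequence of such translates with $\varepsilon\to0$ and pass to a subsequence. If some $X_k$ stays bounded, the limit is a translate of $\phi_k$. Otherwise, by monotonicity, it is one of the $p_k$. By locality, we also have $X_k(\Phi\psi)-X_k(\psi)\to c_k$ as $\varepsilon\to0$. So we may choose $\varepsilon$ such that, whenever $c_a<c_b$,
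\begin{equation}\label{gap}
X_b(H^j_{n_j})-X_a(H^j_{n_j})\ge\tfrac12(c_b-c_a)\,n_j .
\end{equation}

Let $\K$ be the smallest closed invariant set containing $V(\cdot-1,\cdot)$. The profiles of its elements at integer times $n\le0$ lie in $\mathcal O$. By (a) and the contraction near stable zeros, an element independent of $x$ is one of the $p_k$. So $\K$ is admissible, and we may assume that $V$ is not constant.

By (b), the two waves given by Lemma \ref{extr} are translates of some $\phi_a$ and $\phi_b$, with $c_a=c^-$ and $c_b=c^+$. Suppose that $c_a<c_b$. All elements of $\K$ lie between the two limits of $V$. So $\pi V(0,\cdot)$ takes values above $\ell_a$ and below $\ell_b$. The left side of \eqref{gap} is then bounded, a contradiction. Hence $c^-=c^+$, and $V$ is a wave. By (b), it is one of the waves of the terrace.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
\emph{Step 1: one solution converges.} Let $\varepsilon$ be as in Lemma \ref{iso}, and let $H^j$ be the solution with initial datum
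\[
q+\sum_{k=1}^K\big(\phi_k(\cdot-jk)-p_k\big).
\]
We claim that for some $j$, $H^j_n$ is $\varepsilon$-close for all $n\ge0$. If not, let $n_j$ be the first time at which this fails. Along a subsequence it fails for the same index $k$, and $n_j\to\infty$ by locality. Apply Lemma \ref{iso} with $x_j=X_k(H^j_{n_j})$. The limit satisfies $\pi V(0,0)=\ell_k$, so $V(0)=\phi_k$. This contradicts the failure at time $n_j$.

Fix such a solution $H=H^j$ and put $X_k(n)=X_k(H_n)$. Lemma \ref{iso}, applied to the constant sequence of solutions $H$, gives
\[
H(n+t,X_k(n)+x)\to\phi_k(x-c_kt)\quad\text{locally uniformly as }n\to\infty .
\]
Hence $X_k(n+1)-X_k(n)\to c_k$ and $X_{k+1}(n)-X_k(n)\to+\infty$. By monotonicity, $H$ is uniformly close to the appropriate $p_k$ far from these points.

\emph{Step 2: comparison with $H$.} Let $U$ be as in the theorem. By locality, there is $n_0$ such that $U_{n_0}$ is within $\theta_*/2$ of $p$ near $-\infty$ and within $\theta_*/2$ of $q$ near $+\infty$. Lemma \ref{fm} then gives $L$ with
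\begin{equation}\label{sand}
H_n(\cdot+L)-o(1)\le U_n\le H_n(\cdot-L)+o(1)\quad\text{uniformly as }n\to\infty .
\end{equation}

\emph{Step 3: conclusion.} By \eqref{sand} and Lemma \ref{rigid}(i), every limit of $U(n+\cdot,X_k(n)+\cdot)$ has the form $\phi_k(x-c_kt-\zeta)$ with $|\zeta|\le L$. So there are $\zeta_k(n)\in[-L,L]$ with
\[
U(n+t,X_k(n)+x)-\phi_k(x-c_kt-\zeta_k(n))\to0\quad\text{locally uniformly}.
\]
Along points whose distance to all $X_k(n)$ tends to infinity, \eqref{sand} shows that every limit of $U$ is the appropriate constant $p_k$. This proves \eqref{conv} with
\[
\xi_k(t)=X_k(n)+\zeta_k(n)+c_k(t-n),\qquad n\le t<n+1 .
\]

The terrace was arbitrary, and its waves are exactly the nonconstant elements of $\Omega(U)$, up to translation. So it is unique.
\end{proof}

\section{Localized initial data and spreading shapes}

In this section $N\ge1$, and initial data are \emph{localized}, that is, $U_0(x)\to\zero$ as $|x|\to\infty$. We add the assumption
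\begin{itemize}
\item[(H3)] the stable zeros are totally ordered: $\zero=s_0\ll s_1\ll\dots\ll s_M=\one$.
\end{itemize}
We decrease $\delta$ so that $s_{j-1}+3\delta\ll s_j$ for all $j$.

For a unit vector $e$, solutions depending only on $x\cdot e$ solve a one-dimensional system, whose semigroups are the images of $\mu_i^t$ under $x\mapsto x\cdot e$. This system satisfies (K1) and (K2). Let $\gamma_j(e)$ be the first speed $c_1$ of its terrace from $s_j$ to $\zero$. Write $\sigma_D(e)=\sup_{x\in D}x\cdot e$, with $\sigma_\varnothing=-\infty$. For $1\le k\le M$, define $\W^k_{k+1}=\varnothing$ and
\begin{equation}\label{shape}
\W^k_j=\big\{x:\ x\cdot e\le\max\big(\gamma_j(e),\sigma_{\W^k_{j+1}}(e)\big)\text{ for all }|e|=1\big\},\quad j=k,\dots,1 .
\end{equation}
These sets are compact and convex, and $\W^k_k\subset\dots\subset\W^k_1$.

\begin{theorem}\label{T2}
Assume {\rm(H3)}, and let $\W^k_k$ have nonempty interior. There is $R>0$ with the following property. Let $U_0$ be localized, and suppose that for some $t_1,t_2\ge0$,
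\begin{equation}\label{hyp}
U(t_1)\le s_k+\delta\ \text{ on }\R^N,\qquad U(t_2)\ge s_k-\delta\ \text{ on a ball of radius }R .
\end{equation}
Then $\limsup_{t\to\infty}\sup_xU\le s_k$. Moreover, for $1\le j\le k$, every compact $D\subset\operatorname{int}\W^k_j$ and every $\epsilon>0$,
\[
\liminf_{t\to\infty}\ \inf_{x\in tD}U(t,x)\ge s_j,\qquad
\limsup_{t\to\infty}\ \sup_{\operatorname{dist}(x/t,\W^k_j)\ge\epsilon}U(t,x)\le s_{j-1}.
\]
\end{theorem}

Thus $U(t,tx)\to s_j$ for $x\in\operatorname{int}\W^k_j\setminus\W^k_{j+1}$, and $U(t,tx)\to\zero$ for $x\notin\W^k_1$. For $k=M$ the first condition in \eqref{hyp} is automatic. On the line we can also identify the profile.

\begin{corollary}\label{C1}
In Theorem \ref{T2}, let $N=1$ and $\sup_{t\le1}\int|x|^a\mu_i^t(dx)<\infty$ for some $a>1$ and all $i$. Let $c_0\in\operatorname{int}\W^k_k$. Then \eqref{conv} holds on $x\ge c_0t$ with the terrace from $s_k$ to $\zero$ in the direction $e=1$. The analogous statement holds on $x\le c_0t$ with $e=-1$.
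\end{corollary}

We call a localized datum \emph{regular} if its solution tends uniformly to $\zero$, or if it satisfies the hypotheses of Theorem \ref{T2} for some $k$.

\begin{theorem}\label{T3}
Let $F_\lambda$ depend continuously in $C^2(Q)$ on $\lambda$ in an open interval, and let each $F_\lambda$ satisfy {\rm(H1)--(H3)} and {\rm(K2)}. Suppose that for $\lambda<\lambda'$ we have $F_\lambda\le F_{\lambda'}$, and $F_\lambda(U)\ne F_{\lambda'}(U)$ for all $U\in(0,1)^m$. Then, for all but countably many $\lambda$, the regular data are open and dense among continuous localized data, in the supremum norm.
\end{theorem}

\subsection{Preliminaries}

\begin{lemma}\label{cont}
Each $\gamma_j$ is continuous.
\end{lemma}

\begin{proof}
Let $\Phi^e$ be the time-one map of the planar problem in the direction $e$. Let $H^e$ be its solution from a fixed smooth datum decreasing from $s_j$ to $\zero$. By Lemma \ref{reg} in $\R^N$, the Lipschitz constant of $H^e_n$ is bounded independently of $e$ and $n$. Since $\Phi^e\psi(y)=\Phi[x\mapsto\psi(y+x\cdot e)](0)$, locality gives
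\[
\eta:=\sup_n\|H^{e'}_{n+1}-\Phi^eH^{e'}_n\|\to0\quad\text{as }e'\to e .
\]
By Lemma \ref{fm} for $H^e$, the function $H^{e'}_n$ lies between $H^e_n(\cdot+4C_*\eta n)-4\eta$ and $H^e_n(\cdot-4C_*\eta n)+4\eta$. By Theorem \ref{T1}, the levels between $s_{j-1}$ and $s_j$ move at the speeds $\gamma_j(e)$ and $\gamma_j(e')$, respectively. So $|\gamma_j(e')-\gamma_j(e)|\le4C_*\eta$ for small $\eta$.
\end{proof}

\begin{lemma}\label{ball}
For each $j$ and $\epsilon>0$ there is $T>0$ such that the following holds for all large $R$. If $U_0\ge s_j-\delta$ on $\overline B_R(z)$, then
\[
U(T,z+re)\ge s_j-\delta\quad\text{for all }|e|=1\text{ and }0\le r\le R+T(\gamma_j(e)-\epsilon).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be continuous and nonincreasing, equal to $s_j-\delta$ on $(-\infty,-2]$ and to $\zero$ on $[-1,\infty)$. By Theorem \ref{T1}, for each $e$ there is an integer $T$ such that
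\begin{equation}\label{half}
\Phi_T[\chi(x\cdot e)]\gg s_j-\delta/2\quad\text{for }x\cdot e\le T(\gamma_j(e)-\epsilon).
\end{equation}
By monotonicity this is a condition at one point. By locality and Lemma \ref{cont}, it persists for nearby directions. By iteration, it persists when $T$ is replaced by a multiple. So one $T$ serves for all $e$.

Let $y=z+(r-T(\gamma_j(e)-\epsilon))e$. For large $R$, the set $\{y+w:|w|\le\sqrt R,\ w\cdot e\le-1\}$ lies in $\overline B_R(z)$. Hence $U_0(x)\ge\chi((x-y)\cdot e)$ on $B_{\sqrt R}(y)$. The conclusion follows from \eqref{half} and locality.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[\textbf{Proof of Theorem \ref{T2} (lower bounds)}]
We use downward induction on $j$. If $j=k$, let $D'=\varnothing$. If $j<k$, let $D'$ be a nonempty compact convex subset of $\operatorname{int}\W^k_{j+1}$. For small $\epsilon>0$ put
\[
D=\big\{x:\ x\cdot e\le\max(\gamma_j(e)-\epsilon,\sigma_{D'}(e))\text{ for all }|e|=1\big\}\supset D' .
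\]
Every compact subset of $\operatorname{int}\W^k_j$ lies in $\operatorname{int}D$ for suitable $D'$ and $\epsilon$.

\emph{Step 1.} We claim that if $y\in D$, $|e|=1$ and $y\cdot e=\sigma_D(e)$, then
\begin{equation}\label{alt}
\sigma_D(e)\le\gamma_j(e)-\epsilon\qquad\text{or}\qquad y\in D' .
\end{equation}
If the first alternative fails, then $\sigma_{D'}(e)>\gamma_j(e)-\epsilon$. By continuity, the same holds for nearby directions. So the convex, positively homogeneous function $\xi\mapsto\sigma_{D'}(\xi)-y\cdot\xi$ is nonnegative near $e$. It vanishes at $e$, because $\sigma_{D'}(e)\le\sigma_D(e)=y\cdot e$. A local minimum of a convex function is global. So the function is nonnegative everywhere, which means that $y\in D'$.

\emph{Step 2.} Let $T$ and $R$ be as in Lemma \ref{ball}, and let $R'=R+2T\max_{y\in D}|y|$. If $j<k$, the induction hypothesis gives $t_0$ with
\begin{equation}\label{src}
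U(t)\ge s_j-\delta\quad\text{on }tD'+\overline B_{R'}\text{ for all }t\ge t_0,
\end{equation}
and we pick $z_0\in t_0D'$. If $j=k$, we assume for now that $U(t_0)\ge s_k-\delta$ on some ball $\overline B_R(z_0)$. Put $\Gamma(t)=z_0+(t-t_0)D$. We claim that
\begin{equation}\label{grow}
U(t)\ge s_j-\delta\quad\text{on }\Gamma(t)+\overline B_R\quad\text{for }t=t_0,\ t_0+T,\ t_0+2T,\dots
\end{equation}

This holds at $t_0$. Assume it at time $t$, and let $x\in\Gamma(t+T)+\overline B_R$. Write $x=z+re$, where $z$ is the point of $\Gamma(t)$ nearest to $x$, $r\ge0$ and $|e|=1$. If $r=0$, Lemma \ref{ball} applies directly. Otherwise $z=z_0+(t-t_0)y$ for some $y\in D$ with $y\cdot e=\sigma_D(e)$, and
\[
r=(x-z)\cdot e\le R+T\sigma_D(e).
\]
Under the first alternative in \eqref{alt}, Lemma \ref{ball} applied to $\overline B_R(z)$ gives $U(t+T,x)\ge s_j-\delta$. Under the second, $z+Ty\in(t+T)D'$ by convexity, and $|x-z-Ty|\le R'$. Then \eqref{src} gives the same bound. This proves \eqref{grow}.

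\emph{Step 3.} Let $D''\subset\operatorname{int}D$ be compact, and fix an integer $l$. For large $t$ and $x\in tD''$, \eqref{grow} gives a time in $[t-l-T,t-l]$ at which $U\ge s_j-\delta$ on a ball around $x$ with radius proportional to $t$. By locality, $U(t,x)\ge s_j-C2^{-l}-o(1)$. Since $l$ is arbitrary, $\liminf_{t\to\infty}\inf_{tD''}U\ge s_j$.

It remains to provide the initial ball when $j=k$. Fix one $\epsilon$ for which $D$ has nonempty interior, and take the corresponding $R$ in \eqref{hyp}. By \eqref{grow}, $U\ge s_k-\delta$ on arbitrarily large balls at later times. So Step 2 applies for every smaller $\epsilon$.
\end{proof}

\subsection{Upper bounds}

\begin{lemma}\label{up}
Let $U_0$ be localized, $1\le j\le M$, $|e|=1$ and $b\ge\gamma_j(e)$. Suppose that
\[
\limsup_{t\to\infty}\ \sup_{x\cdot e\ge(b+\epsilon)t}U(t,x)\le s_j\quad\text{for all }\epsilon>0 .
\]
Then the same holds with $s_{j-1}$ in place of $s_j$.
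\end{lemma}

\begin{proof}
Let $\phi$ be the first wave of the terrace from $s_j$ to $\zero$ in the direction $e$. By (H3), $\phi(+\infty)\le s_{j-1}$. Let $\theta_*,C_*$ be the constants of Lemma \ref{fm} for this wave. Put $c=b+2\epsilon$ and take $0<\theta\le\min(\theta_*,\epsilon/C_*,\delta)$. By the hypothesis and locality, there is $n_0$ such that
\[
U_{n+1}(x)\le\Phi[\min(U_n,s_j)](x)+\theta/4\quad\text{for }n\ge n_0,\ x\cdot e\ge c(n+1).
\]
Since $U_{n_0}$ is localized, we can choose $L$ such that $\phi(-L)\ge s_j-\theta$ and
\begin{equation}\label{ub}
\min(U_n,s_j)\le\phi(x\cdot e-cn-L)+\theta
\end{equation}
holds for $n=n_0$.

Suppose that \eqref{ub} holds for some $n$. For $x\cdot e\le c(n+1)$ it holds for $n+1$ by the choice of $L$. For the other $x$, comparison and one step of Lemma \ref{fm} give
\[
U_{n+1}(x)\le\phi\big(x\cdot e-cn-L-\gamma_j(e)-C_*\theta\big)+\theta\le\phi\big(x\cdot e-c(n+1)-L\big)+\theta .
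\]
So \eqref{ub} holds for all $n\ge n_0$. Thus $U_n\le s_{j-1}+2\theta$ on $x\cdot e\ge(c+\epsilon)n$ for large $n$. Locality takes care of noninteger times, and $\theta$ and $\epsilon$ are arbitrarily small.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2} (upper bounds)}]
The first condition in \eqref{hyp} gives $\limsup_{t\to\infty}\sup_xU\le s_k$. We use downward induction on $j$. The hypothesis of Lemma \ref{up} holds with
\[
b(e)=\max\big(\gamma_j(e),\sigma_{\W^k_{j+1}}(e)\big),
\]
by this bound if $j=k$ and by the induction hypothesis if $j<k$. The compact set $\{x:\operatorname{dist}(x,\W^k_j)=\epsilon\}$ is covered by finitely many half-spaces $\{x\cdot e>b(e)+\epsilon'\}$ with $\epsilon'>0$. These half-spaces do not meet $\W^k_j$. Following rays from a point of $\W^k_j$, we see that they also cover $\{x:\operatorname{dist}(x,\W^k_j)\ge\epsilon\}$. Now apply Lemma \ref{up} to each of them.
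\end{proof}

\subsection{Profiles on the line and generic data}

\begin{proof}[\textbf{Proof of Corollary \ref{C1}}]
The series defining $E(1)$ shows that it has a finite moment of order $a$. So if two data agree on $B_R(x)$, their images under $\Phi$ differ at $x$ by at most $CR^{-a}$. Consequently,
\[
|U_{n+1}(x)-s_k|\le\tfrac12\sup_{B_R(x)}|U_n-s_k|+CR^{-a}
\]
whenever this supremum is at most $\delta$. By Theorem \ref{T2}, $U\to s_k$ uniformly on $|x-c_0t|\le3\epsilon t$ for some $\epsilon>0$. Iterating $l=\lceil a\log_2n\rceil$ times with $R=\epsilon n/l$, we get
\[
|U_n(x)-s_k|\le C(n^{-1}\log n)^a\quad\text{for }|x-c_0n|\le\epsilon n .
\]

Let $\Psi_n=s_k$ for $x<c_0n$ and $\Psi_n=U_n$ for $x\ge c_0n$. By the last estimate and \eqref{loc}, $\|\Psi_{n+1}-\Phi\Psi_n\|\le C(n^{-1}\log n)^a$, which is summable. Let $H$ be the solution from Step 1 of the proof of Theorem \ref{T1}, with $p=s_k$ and $q=\zero$. Lemma \ref{fm}, started at a large time, gives \eqref{sand} for $\Psi_n$. Since $c_0<\gamma_k(1)$, Step 3 of that proof applies to $U$ on $x\ge c_0t$. The other side is symmetric.
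\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
By Theorem \ref{T2}, a regular solution that does not tend to $\zero$ satisfies \eqref{hyp} with $\delta/2$ at late times. So regularity is an open condition. The space of data is separable. It therefore suffices to show that a fixed datum is regular for all but finitely many $\lambda$.

By (H2) and the implicit function theorem, the number of stable zeros is constant and they depend continuously on $\lambda$. Let $k(\lambda)$ be the least $j$ with $\limsup_{t\to\infty}\sup_xU^\lambda\le s_j(\lambda)$. Locally in $\lambda$, there is a fixed $\delta'>0$ such that $k(\lambda)\le j$ if and only if $U^\lambda(t)\le s_j(\lambda)+\delta'$ for some $t$. By comparison, $k(\lambda)$ is nondecreasing, so it has finitely many jumps.

Let $\lambda'$ not be a jump point. Take $\lambda<\lambda'$ with $k(\lambda)=k(\lambda')=k$. We may assume that $k\ge1$ and $|s_{k-1}(\lambda)-s_{k-1}(\lambda')|<\delta'/2$. Write $U,\Phi$ for the objects belonging to $\lambda$, and $U',\Phi'$ for those belonging to $\lambda'$. The unit of time is chosen for $\lambda$.

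\emph{Step 1.} For every small $\theta>0$ there are $\epsilon\in(0,1)$ and $n_0$ such that
\begin{equation}\label{fat}
U'(n,x)\ge U(n+s,x+y)-\theta\quad\text{for }n\ge n_0\text{ and }|s|,|y|\le\epsilon(n-n_0).
\end{equation}
To see this, let $V$ be an entire solution for $\lambda$ with values in $(0,1)^m$. Then $\Phi'_{1/2}V(0)\ge V(1/2)$, and the two are different by \eqref{mild}. So $\Phi'V(0)\gg V(1)$ by Lemma \ref{strong}. By compactness, there is $\eta>0$ such that, for large $t$,
\[
\Phi'[U(t)](x)\ge U(t+1,x)+\eta\quad\text{wherever }|P_U(t+1,t)\one(x)|>1/2 .
\]
At the remaining points we use $\Phi'\ge\Phi$ and \eqref{tay}. For small $\theta$ and large $t$, both cases give
\[
\Phi'[(U(t)-\theta)^+]\ge U(t+1)-\tfrac34\theta .
\]
By Lemma \ref{reg}, there is $\epsilon$ such that, at late times, $U$ changes by at most $\theta/4$ under shifts with $|s|,|y|\le\epsilon$. Since $U'\ge U$, \eqref{fat} follows by induction.

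\emph{Step 2.} There are integers $n_j\to\infty$ and points $x_j$ with $U(n_j,x_j)\not\le s_{k-1}(\lambda)+\delta'$. Let $V$ be a limit of the corresponding translates, and let $\zeta=\sup_{t,x}V$. Then $\zeta\not\le s_{k-1}(\lambda')$. By comparison, the orbit of $\zeta$ under $\dot\xi=F_\lambda(\xi)$ stays above $\zeta$. So $F_\lambda(\zeta)\ge0$, and either $\zeta=\one$ or $\zeta\in(0,1)^m$.

In the second case, the orbit of $\zeta$ under $F_{\lambda'}$ is nonconstant and increases to a zero $p$. This zero is stable. Otherwise, with the Perron vector $v$ of $F_{\lambda'}'(p)$, we would have $F_{\lambda'}(p-\varepsilon v)\ll0$ for small $\varepsilon>0$, and the orbit would stay below such a point. In both cases, $\zeta$ is attracted to a stable zero $p\ge s_k(\lambda')$. So is $\zeta-2\theta$ for small $\theta$.

Each component of $\zeta$ is approximated by a value of $V$. Hence \eqref{fat} gives $U'(n_j)\ge\zeta-2\theta$ on $B_{\epsilon n_j/2}(x_j)$ for large $j$. By locality, there is a fixed $\tau$ such that
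\[
U'(n_j+\tau)\ge s_k(\lambda')-\delta\quad\text{on }B_{\epsilon n_j/3}(x_j)\text{ for large }j,
\]
where $\delta$, and $\gamma_k$ below, refer to $\lambda'$. Lemma \ref{up}, applied to $U'$ with $b=\gamma_k(e)$, gives
\[
\limsup_{j\to\infty}\frac{x_j\cdot e}{n_j}+\frac\epsilon3\le\gamma_k(e)\quad\text{for every }e .
\]
So $x_j/n_j$ is bounded, and its limit points are interior points of $\W^k_k$. All hypotheses of Theorem \ref{T2} now hold for $U'$.
\end{proof}

\section{Applications}

In this section we return to \eqref{epi}. Let $g,h\in C^2([0,1])$ have positive derivatives on $(0,1)$, with $g(0)=h(0)=0$, $g(1)=\beta$ and $h(1)=\alpha$. Then (H1) holds, and $g'(0)=0$ is allowed.

\subsection{Verification of the assumptions}
The steady states are the points $(u,g(u)/\beta)$, where $u$ is a zero of
\[
\Theta(u)=h(g(u)/\beta)-\alpha u .
\]
They are totally ordered, so (H3) holds. Such a state is stable if $\Theta'(u)<0$ and unstable if $\Theta'(u)>0$. Thus (H2) says that all zeros of $\Theta$ are simple and that $\Theta'(0),\Theta'(1)<0$.

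For $\mathcal D_iw=d_i(J_i*w-w)$, condition (K1) holds if one of the kernels with $d_i>0$ is continuous and positive at the origin. When $N=1$, it suffices that this kernel is continuous and positive somewhere on each side of the origin, as in \cite{XLR}. Condition (K2) is equivalent to
\begin{equation}\label{nopin}
\max g'\cdot\max h'<(\alpha+d_1)(\beta+d_2).
\end{equation}
If one component has classical or fractional diffusion, then (K1) and (K2) hold without \eqref{nopin}, even if the other component does not move. Under these conditions Theorems \ref{T1} and \ref{T2} apply to \eqref{epi}. Theorem \ref{T3} applies to continuous families of such infection rates $g_\lambda$ that increase strictly with $\lambda$ on $(0,1)$.

\subsection{Direction of propagation}
Let $N=1$, and consider an outbreak that settles at the level $s_k$ as in Theorem \ref{T2}. Formula \eqref{shape} gives $\W^k_j=[c_{l,j},c_{r,j}]$, where
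\[
c_{l,j}=-\max_{j\le i\le k}\gamma_i(-1),\qquad c_{r,j}=\max_{j\le i\le k}\gamma_i(1).
\]
These numbers play the role of the two spreading speeds of \cite{XLR}. The level $s_j$ spreads in both directions if $c_{l,j}<0<c_{r,j}$, and drifts away if the two speeds have the same sign. Suppose that none of them is zero. Then at a fixed location the solution converges to $s_j$, where $j$ is the largest index with $c_{l,j}<0<c_{r,j}$. It converges to $\zero$ if there is no such index. The initial datum enters only through $k$.

\begin{remark}
Condition (K2) cannot be dropped. Consider $u_t=d(J*u-u)+f(u)$ with $f(u)=u(1-u)(u-\frac12)$ and $0<d<f(\frac34)$. At each point, the conditions $u\le\frac14$ and $u\ge\frac34$ are preserved in time. So the solution starting from the indicator of $(-\infty,0)\cup(1,2)$ never approaches a monotone profile.
\end{remark}

\begin{remark}
Three questions are not settled here. We have assumed that $\zero$ is stable, so terraces ending in a monostable wave are not covered. The spreading shapes are obtained only under (H3). Finally, we do not know whether the countable exceptional set in Theorem \ref{T3} is empty, and we do not describe the solutions whose data are not regular.
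\end{remark}

\begin{thebibliography}{99}
\bibitem{ADK} M. Alfaro, A. Ducrot, H. Kang, Quantifying the threshold phenomena for propagation in nonlocal diffusion equations, arXiv:2201.01512.
\bibitem{BS} G. Barles, P.E. Souganidis, A new approach to front propagation problems: theory and applications, \emph{Arch. Ration. Mech. Anal.} \textbf{141} (1998) 237--296.
\bibitem{BFRW} P.W. Bates, P.C. Fife, X. Ren, X. Wang, Traveling waves in a convolution model for phase transitions, \emph{Arch. Ration. Mech. Anal.} \textbf{138} (1997) 105--136.
\bibitem{BH} H. Berestycki, F. Hamel, Generalized travelling waves for reaction-diffusion equations, \emph{Contemp. Math.} \textbf{446} (2007) 101--123.
\bibitem{CM} V. Capasso, L. Maddalena, Convergence to equilibrium states for a reaction-diffusion system modelling the spatial spread of a class of bacterial and viral diseases, \emph{J. Math. Biol.} \textbf{13} (1981) 173--184.
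\bibitem{CW} V. Capasso, R.E. Wilson, Analysis of a reaction-diffusion system modeling man-environment-man epidemics, \emph{SIAM J. Appl. Math.} \textbf{57} (1997) 327--346.
\bibitem{Chen} X. Chen, Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations, \emph{Adv. Differential Equations} \textbf{2} (1997) 125--160.
\bibitem{DM} Y. Du, H. Matano, Radial terrace solutions and propagation profile of multistable reaction-diffusion equations over $\R^N$, arXiv:1711.00952.
\bibitem{DGM} A. Ducrot, T. Giletti, H. Matano, Existence and convergence to a propagating terrace in one-dimensional reaction-diffusion equations, \emph{Trans. Amer. Math. Soc.} \textbf{366} (2014) 5541--5566.
\bibitem{FZ} J. Fang, X.-Q. Zhao, Bistable traveling waves for monotone semiflows with applications, \emph{J. Eur. Math. Soc.} \textbf{17} (2015) 2243--2288.
\bibitem{FM} P.C. Fife, J.B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, \emph{Arch. Ration. Mech. Anal.} \textbf{65} (1977) 335--361.
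\bibitem{GR1} T. Giletti, L. Rossi, Pulsating solutions for multidimensional bistable and multistable equations, \emph{Math. Ann.} \textbf{378} (2020) 1555--1611.
\bibitem{GR2} T. Giletti, L. Rossi, Stability of propagating terraces in spatially periodic multistable equations in $\R^N$, preprint, 2025.
\bibitem{HZ} Y.-C. Hao, G.-B. Zhang, Stability of bistable traveling wavefronts for a nonlocal dispersal epidemic system, \emph{Electron. J. Differential Equations} \textbf{2022} (2022), No. 49, 1--21.
\bibitem{Hu} Y. Hu, Sharp thresholds and convergence for a nonlocal bistable equation, arXiv:2610.26039.
\bibitem{MP} H. Matano, P. Pol\'a\v cik, Dynamics of nonnegative solutions of one-dimensional reaction-diffusion equations with localized initial data. Part II: Generic nonlinearities, \emph{Comm. Partial Differential Equations} \textbf{45} (2020) 483--524.
\bibitem{Pol} P. Pol\'a\v cik, Propagating terraces and the dynamics of front-like solutions of reaction-diffusion equations on $\R$, \emph{Mem. Amer. Math. Soc.} \textbf{264} (2020), no. 1278.
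\bibitem{Ris} E. Risler, Global behaviour of bistable solutions for gradient systems in one unbounded spatial dimension, preprint, 2016.
\bibitem{RTV} J.-M. Roquejoffre, D. Terman, V.A. Volpert, Global stability of traveling fronts and convergence towards stacked families of waves in monotone parabolic systems, \emph{SIAM J. Math. Anal.} \textbf{27} (1996) 1261--1269.
\bibitem{VVV} A.I. Volpert, V.A. Volpert, V.A. Volpert, \emph{Traveling Wave Solutions of Parabolic Systems}, Amer. Math. Soc., Providence, RI, 1994.
\bibitem{Wei} H.F. Weinberger, Long-time behavior of a class of biological models, \emph{SIAM J. Math. Anal.} \textbf{13} (1982) 353--396.
\bibitem{XZ} D. Xu, X.-Q. Zhao, Bistable waves in an epidemic model, \emph{J. Dynam. Differential Equations} \textbf{17} (2005) 219--247.
\bibitem{XLR} W.-B. Xu, W.-T. Li, S. Ruan, Spatial propagation in an epidemic model with nonlocal diffusion: the influences of initial data and dispersals, \emph{Sci. China Math.} \textbf{63} (2020) 2177--2206.
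\bibitem{ZZ} Y. Zhang, X.-Q. Zhao, Uniqueness and stability of bistable waves for monotone semiflows, \emph{Proc. Amer. Math. Soc.} \textbf{149} (2021) 4287--4302.
\end{thebibliography}
\end{document}
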